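\documentclass[envcountsame,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}

\title{The Automorphism Conjecture for ordered sets is false}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
An endomorphism of a finite partially ordered set (poset) is an order-preserving transformation of its elements.
An automorphism is a bijective endomorphism.
The Automorphism Conjecture, which goes back to Rival and Rutkowski, states that the largest possible proportion of automorphisms among the endomorphisms of an $n$-element poset tends to $0$.
We prove that this proportion tends to $1$; more precisely, it is $1-n^{-\Theta(n)}$.
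Our witnesses are connected and have bounded height.
Moreover, we construct arbitrarily large connected posets in which each element is comparable with a bounded number of others, and almost every endomorphism is an automorphism without fixed points.
\end{abstract}

\section{Introduction}

We use the standard vocabulary of ordered sets, for which~\cite{Sch16} is a general reference. The terms that we need are collected in Section~\ref{sec:prelim}.

Two sets of transformations are naturally attached to a finite poset $P$: the monoid $\End(P)$ of its order-preserving transformations, or \emph{endomorphisms}, and the group $\Aut(P)$ of its \emph{automorphisms}.
The group is usually a small part of the monoid.
Take three posets with three elements each. The chain has 1 automorphism and 10 endomorphisms, the poset with a least element and two maximal elements has 2 and 11, and the antichain has 6 and 27.
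In general, a poset with $n\ge2$ elements has at least $2^{2n/3}$ endomorphisms~\cite{DRSW92}, whereas almost all posets have only one automorphism~\cite{Pro87}.

Our subject is the question of how large a part of the monoid the group can be. Let
$$
\mu(n)=\max_{|P|=n}\frac{|\Aut(P)|}{|\End(P)|}.
$$
Rival and Rutkowski~\cite[Problem~3]{RiRu94} asked, in the proceedings of a conference held in 1991, whether $\mu(n)$ tends to $0$.
The statement that it does is known as the \emph{Automorphism Conjecture}, and also as the endomorphism conjecture.

The conjecture has been confirmed in several classes of posets:
certain direct products~\cite{Kuz92};
lattices~\cite{LiWa93};
posets of bounded height with a least element~\cite{Bon97};
series-parallel posets~\cite{Sch05};
posets of dimension two and interval orders~\cite{Sch21}.
B\'ona and Martin~\cite{BoMa22} proved it for graded posets with at most four elements of each rank, and Schr\"oder~\cite{Sch22} for posets of width at most 11.
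Schr\"oder~\cite{Sch23} also bounded the number of automorphisms in many further cases, using a consequence of the classification of finite simple groups.
In the other direction, the lower bounds on $\mu(n)$ that we know of are exponentially small; for example, ratios above $0.5244^n$ are exhibited in~\cite{Sch05}.
It was not known whether the ratio can exceed $1/2$ for any poset with at least two elements~\cite{BoMa22,Sch21}.

We show that the conjecture is false, and that in fact
$$
\mu(n)=1-n^{-\Theta(n)}.
$$
For every $\eps>0$ we find connected posets $P$, of every large size and of bounded height, in which at most $|\Aut(P)|^\eps$ endomorphisms fail to be automorphisms.
The construction also bears on the question in the title of~\cite{RiRu94}: even for connected posets, the proportion of endomorphisms that have a fixed point can tend to~$0$.

Order-preserving transformations are also counted in the work of Brzozowski, Szyku{\l}a and Ye~\cite{BSY15} on the syntactic complexity of ideal languages.
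The transformations of the minimal automaton of a left ideal preserve a partial order on the states.
Those authors bound their number by an injective function, defined by cases, into the semigroup of a witness.
They also show that the length of the longest chain is decisive: an automaton with a long chain cannot meet the bound.
Our argument has a loose parallel to each. Our injective function sends the non-bijective endomorphisms of a witness to a set of codes much smaller than its automorphism group, and the codes are short because a long chain has few order-preserving maps into a poset of small height.

The witness consists of highly symmetric pieces, called \emph{columns}, held in a small \emph{frame}.
There are $r$ types of columns, ranging from tall and narrow to short and wide, and each type contributes about the same factor $Z$ to the order of the group.
A column has few maps into a column of another type, since the target is either too small or too short.
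The frame guarantees that an endomorphism which respects five of the types is an automorphism.
As a result there are about $Z^r$ automorphisms and at most about $Z^{24}$ other endomorphisms, whatever the value of~$r$.

Some ingredients come from elsewhere.
Columns are assembled from matchings and from the standard example of Dushnik and Miller~\cite{DuMi41}; the way in which these two configurations pass a permutation from one orbit to the next is studied in~\cite{Sch22}.
The frame is in the tradition of constructions of rigid graphs, for which see~\cite{HeNe04}.
Our proofs do not depend on any of the results quoted above.

Section~\ref{sec:prelim} fixes the notation.
Columns are the subject of Section~\ref{sec:columns}, and frames of Section~\ref{sec:frames}.
In Section~\ref{sec:witness} we combine them and prove the main results.
Section~\ref{sec:conclusions} lists some questions that remain.

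\section{Preliminaries}\label{sec:prelim}

All posets and graphs are finite and non-empty, and logarithms are natural.
Maps are written on the right: $xt$ is the image of $x$ under $t$, and $st$ means $s$ followed by~$t$.

A map $t$ between posets is \emph{order-preserving} if $x\le y$ implies $xt\le yt$.
An \emph{endomorphism} of $P$ is an order-preserving map from $P$ to $P$.
It is an \emph{automorphism} if it is bijective; its inverse is then one of its powers, and so is order-preserving too.
The other endomorphisms are \emph{singular}, and we write $\Sing(P)=\End(P)\setminus\Aut(P)$.

The \emph{height} of a poset is the number of elements in a longest chain.
Its \emph{degree} is the largest number of elements comparable with a single element, that element included.
A poset is \emph{connected} if its comparability graph is connected.
For $x\le y$, the \emph{interval} $[x,y]$ is the set $\{u\mid x\le u\le y\}$.
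The \emph{linear sum} of disjoint posets $P_1,\dots,P_h$ is their union, in which each $P_i$ retains its order and lies entirely below $P_j$ for $i<j$.

Graphs are undirected and simple.
The \emph{length} of a walk is its number of edges, and a \emph{path} is a walk with no repeated vertex.
An \emph{endomorphism of a graph} is a transformation of its vertices that sends adjacent vertices to adjacent vertices.

\begin{remark}\label{rem:common}
If an endomorphism of a graph fixes $u$ and $u'$, and $w$ is the only common neighbour of $u$ and $u'$, then it fixes $w$.
\end{remark}

\section{Columns}\label{sec:columns}

We begin with the pieces that carry the automorphisms.

\begin{definition}[Blocks and Columns]\label{def:column}
For $k\ge2$, the \emph{$k$-block} is the poset with elements $a_u,b_u,c_u,d_u$, $1\le u\le k$, whose strict comparabilities are
$$
a_u<d_u,\qquad c_u<d_u,\qquad c_u<b_u,\qquad a_u<b_v\ \text{ for } u\ne v.
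$$
Its \emph{cells} are the four sets $A=\{a_1,\dots,a_k\}$, $B=\{b_1,\dots,b_k\}$, $C=\{c_1,\dots,c_k\}$ and $D=\{d_1,\dots,d_k\}$.
For $h\ge1$, the \emph{column} $K(k,h)$ is the linear sum of $h$ copies of the $k$-block. Its cells are the $4h$ cells of these blocks.
\end{definition}

A block is drawn in Fig.~\ref{fig:block}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[cell/.style={draw,circle,minimum size=7mm}]
\node[cell] (A) at (0,0) {$A$};
\node[cell] (C) at (3.6,0) {$C$};
\node[cell] (D) at (0,1.9) {$D$};
\node[cell] (B) at (3.6,1.9) {$B$};
\draw (A) -- node[left] {$=$} (D);
\draw (C) -- node[right] {$=$} (B);
\draw (C) -- node[pos=0.2,above] {$=$} (D);
\draw (A) -- node[pos=0.2,above] {$\ne$} (B);
\end{tikzpicture}
\caption{The cells of a block. Each label is the condition on the indices under which two elements are comparable.}\label{fig:block}
\end{figure}

The column $K(k,h)$ is connected, has $4hk$ elements, and has height $2h$.
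For cells $X$ and $Y$ of a column, write $X\preceq Y$ if $x\le y$ for some $x\in X$ and $y\in Y$.
This holds exactly when $X=Y$, or $X$ is in a lower block than $Y$, or $X\in\{A,C\}$ and $Y\in\{B,D\}$ in the same block.
Hence $\preceq$ is a partial order on the cells.

\begin{lemma}\label{lem:cells}
Exactly $(k!)^h$ endomorphisms of $K(k,h)$ map every cell into itself, and all of them are automorphisms.
\end{lemma}
\begin{proof}
In a given block, such an endomorphism induces four transformations of $\{1,\dots,k\}$, one for each cell.
The relations $a_u<d_u$, $c_u<d_u$ and $c_u<b_u$ force the four to be equal, say to $\pi$.
For $u\ne v$, the relation $a_u<b_v$ gives $u\pi\ne v\pi$, so $\pi$ is a permutation.
Conversely, any choice of one permutation for each block defines an automorphism.
\qed
\end{proof}

The second part of the next lemma is where long chains are used.

\begin{lemma}\label{lem:codes}
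Let $I$ be a poset with at most $s$ elements and height at most $\eta$.
The number of order-preserving maps from $K(k,h)$ to $I$ is
\begin{enumerate}
\item at most $s^{4hk}$;
\item at most $2^{4hk}s^{2k\eta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first bound counts all maps.

For the second, fix an index $u$.
The elements $a_u,d_u$ of all the blocks form a chain, and so do the elements $c_u,b_u$.
This partitions the column into $2k$ chains with $2h$ elements each.
Let $x_1<\dots<x_{2h}$ be one of them, and let $t$ be order-preserving.
The sequence $x_1t\le\dots\le x_{2h}t$ has at most $\eta$ distinct values.
Encode it by the set of positions at which the value changes, together with the increasing list of its values, extended to length $\eta$ by repeating the last one.
The code determines the sequence, and there are at most $2^{2h}s^\eta$ codes.
The codes of the $2k$ chains determine $t$.
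\qed
\end{proof}

\section{Frames}\label{sec:frames}

In this section we construct a bipartite graph whose two sides will be the minimal and the maximal elements of the witness. We fix an integer $r\ge5$.

\subsection{Tubes}

Let $z_1,\dots,z_r$ be distinct symbols, called \emph{hubs}.
For each five-element subset $S$ of $\{1,\dots,r\}$, list its elements as $s_0,\dots,s_4$, with indices in $\Z_5$.
For $\ell\ge0$ and $v\in\Z_5$, define
$$
w^S_{0,v}=z_{s_v},\qquad
w^S_{\ell+1,v}=\bigl\{\,w^S_{\ell,\,v-2^\ell},\ w^S_{\ell,\,v+2^\ell}\,\bigr\}.
$$
These objects form the \emph{tube} of $S$, and $\ell$ is the \emph{level} of $w^S_{\ell,v}$.
An object of positive level is a set, and equal sets are the same object. Thus different tubes may overlap.

\begin{lemma}\label{lem:tubes}
The following hold for every $S$.
\begin{enumerate}
\item The five objects $w^S_{\ell,v}$ of a given level are distinct, and for $\ell\ge1$ each has two members.
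\item For $\ell\ge2$, the two members of $w^S_{\ell,v}$ are disjoint sets.
\item For $\ell\ge3$, the object $w^S_{\ell,v}$ belongs to no other tube.
\end{enumerate}
\end{lemma}
\begin{proof}
The residues $v-2^\ell$ and $v+2^\ell$ are different, and their sum $2v$ determines~$v$. The first claim follows by induction on $\ell$.

The members of the members of $w^S_{\ell,v}$ are the objects $w^S_{\ell-2,u}$ with $u=v\pm2^{\ell-1}\pm2^{\ell-2}$, that is, with $u=v+2^{\ell-2}c$ for $c\in\{\pm1,\pm3\}$.
These are the four residues other than $v$, which proves the second claim.

In particular, $w^S_{2,v}$ is built from all the hubs $z_i$, $i\in S$, except $z_{s_v}$.
An object of level 3 has two different members of level 2.
Hence every object of level at least 3 is built from exactly the five hubs $z_i$, $i\in S$, and so it determines~$S$.
\qed
\end{proof}

\subsection{Rigidity}

\begin{definition}[Frame]\label{def:frame}
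Let $q\ge1$ and $p\ge0$ be integers.
Let a finite family of disjoint columns be given, each with a \emph{type} in $\{1,\dots,r\}$.
A \emph{segment} has the following vertices.
\begin{itemize}
\item The hubs $z_1,\dots,z_r$.
\item The \emph{anchors} of each column $K$. These are an upper anchor $K^+$, called the \emph{cap} of $K$, and, for each cell $X$ of $K$, a lower anchor $X^-$ and an upper anchor $X^+$. Different columns have different anchors.
Hubs and anchors are called \emph{terminals}, and we number them $x_1,\dots,x_\tau$.
\item The \emph{pairs}. These are all sets $\{z_i,z_j\}$ with $i\ne j$, which have level 1, all objects of levels $1,\dots,10\tau+5$ in all the tubes, and the next $p$ objects of one chosen tube, taken in order of increasing level.
\end{itemize}
Hubs, lower anchors and pairs of even level are \emph{lower} vertices. The other vertices are \emph{upper}.
Put $\lambda_j=10j$ if $x_j$ is upper, and $\lambda_j=10j+1$ if $x_j$ is lower.

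The \emph{frame} $G$ consists of $q$ disjoint segments, indexed by $\Z_q$, with three kinds of edges.
\begin{itemize}
\item \emph{Membership edges}: in each segment, every pair is joined to its two members.
\item \emph{Anchor edges}: in each segment, every upper anchor of a column $K$ of type $i$ is joined to $z_i$ and to all lower anchors of $K$.
\item \emph{Pins}: for all $g$, $j$ and $S$, the terminal $x_j$ of segment $g+1$ is joined to the pairs $w^S_{\lambda_j,0}$ and $w^S_{\lambda_j+4,0}$ of segment $g$.
\end{itemize}
\end{definition}

The value $q=1$ is allowed, and suffices to refute the conjecture. The parameter $p$ only adjusts the number of vertices.

Every edge joins a lower vertex to an upper one.
Every vertex has at least two neighbours, because a pair has two members and a terminal has at least two pins.
Each segment is connected by its membership and anchor edges, and pins join consecutive segments; so $G$ is connected.
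For $c\in\Z_q$, the \emph{rotation} by $c$ sends each vertex of segment $g$ to the same vertex of segment $g+c$. Rotations are automorphisms of $G$.

\begin{remark}\label{rem:pins}
The levels $\lambda_j$ and $\lambda_j+4$ lie between $10j$ and $10j+5$.
Hence they are at least 10, and they differ by at least 5 from $\lambda_{j'}$ and $\lambda_{j'}+4$ when $j'\ne j$.
In particular, a pair that is incident with a pin is adjacent to exactly one terminal.
\end{remark}

\begin{lemma}\label{lem:neighbours}
The frame has the following properties.
\begin{enumerate}
\item Every pair is the only common neighbour of its two members.
\item The terminal $x_j$ of segment $g+1$ is the only common neighbour of the pairs $w^S_{\lambda_j,0}$ and $w^S_{\lambda_j+4,0}$ of segment $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w=\{u,u'\}$ be a pair.
Suppose first that $u$ and $u'$ are hubs.
A neighbour of a hub is an upper anchor, a pair incident with a pin, or a pair of level~1.
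A vertex of the first two kinds is adjacent to at most one hub, and $w$ is the only vertex of the third kind adjacent to both $u$ and $u'$.

Now suppose that $u$ and $u'$ are pairs. They have the same level $\ell$ and lie in a common tube, say that of $S$.
They have no common member by Lemma~\ref{lem:tubes}(2), so $w$ is the only vertex joined to both by membership edges.
Suppose that a common neighbour is joined to one of them by a pin.
Then it is a terminal and $\ell\ge10$, so it is joined to the other by a pin as well.
By Lemma~\ref{lem:tubes}(3), both $u$ and $u'$ then equal $w^S_{\ell,0}$, which is impossible.

For the second claim, an edge between pairs changes the level by one, so no pair is adjacent to both of the given pairs.
By Remark~\ref{rem:pins}, the only terminal adjacent to them is the stated one.
\qed
\end{proof}

\begin{lemma}\label{lem:walks}
Let $y$ and $y'$ be upper anchors of columns of types $i$ and $i'$, where $i\ne i'$.
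If there is a walk of length 4 from $y$ to $y'$, then it lies in a single segment and is
$$
y,\quad z_i,\quad \{z_i,z_{i'}\},\quad z_{i'},\quad y'.
$$
\end{lemma}
\begin{proof}
Consider a path of length at most 4 from $y$ to $y'$. We claim that it uses no pin.
Cut it at its terminals into pieces, each of which joins two different terminals and has only pairs in its interior.
A pin can only be an end edge of a piece.
Reversing the piece if necessary, suppose that it begins with a pin from the terminal $x_j$ of segment $g+1$.
The interior of the piece then lies in segment~$g$.
If the last edge is a membership edge, the piece descends from a level at least 10 to a hub.
If the last edge is a pin, it leads to a terminal $x_{j'}$ of segment $g+1$ with $j'\ne j$, and the piece has at least five membership edges by Remark~\ref{rem:pins}.
In both cases the piece is too long. This proves the claim.

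When the pins are deleted, different segments are disconnected from one another, and the anchors of a column of type $i$ are attached to the rest of their segment only through $z_i$.
So the path lies in one segment and passes through $z_i$ and then $z_{i'}$.
These hubs are not adjacent, and their only common neighbour is $\{z_i,z_{i'}\}$.
Hence the path is the one displayed.

In particular, $y$ and $y'$ are at distance at least 4, so every walk of length 4 between them is a path.
\qed
\end{proof}

\begin{lemma}[Rigidity of the Frame]\label{lem:rigid}
Let $\varphi$ be an endomorphism of the graph $G$, let $g\in\Z_q$, and let $S$ be a set of five types.
Suppose that, for each $i\in S$, segment $g$ contains the cap $y_i$ of a column of type $i$ such that $y_i\varphi$ is an upper anchor of a column of type $i$.
Then $\varphi$ is a rotation.
\end{lemma}
\begin{proof}
For distinct $i,i'\in S$, apply Lemma~\ref{lem:walks} to the image of the walk $y_i$, $z_i$, $\{z_i,z_{i'}\}$, $z_{i'}$, $y_{i'}$.
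It shows that the five vertices $y_i\varphi$ lie in one segment $g'$, and that $\varphi$ sends the hub $z_i$ of segment $g$ to the hub $z_i$ of segment $g'$ for each $i\in S$.
After composing $\varphi$ with a rotation, we may assume that $g'=g$. We show that $\varphi$ is now the identity, using Remark~\ref{rem:common} at each step.

The objects of level 0 in the tube of $S$ in segment $g$ are fixed.
By Lemma~\ref{lem:neighbours}(1) and induction on the level, all vertices of this tube in segment $g$ are fixed.
By Lemma~\ref{lem:neighbours}(2), so are all terminals of segment $g+1$.
These include the hubs, so the argument applies again to segment $g+1$.
After $q$ rounds, all terminals of all segments are known to be fixed.
Finally, Lemma~\ref{lem:neighbours}(1) and induction on the level show that every pair is fixed.
\qed
\end{proof}

\section{Posets with Few Singular Endomorphisms}\label{sec:witness}

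\subsection{Basic Properties}

We keep $r\ge5$ fixed. Asymptotic notation refers to $n\to\infty$; the bounds that it hides may depend on $r$, but never on $q$.
For $1\le i\le r$ put
$$
\theta_i=r^{\,i-r-1},\qquad h_i=r^{\,2(r-i)},\qquad\text{and let}\qquad
\gamma=\Bigl(4\sum_{i=1}^r\frac1{\theta_i}\Bigr)^{-1}.
$$
These constants satisfy
\begin{equation}\label{eq:scales}
\theta_j\le\frac{\theta_i}{r}\ \text{ for } j<i,
\qquad\qquad
\theta_jh_j\le\frac{\theta_ih_i}{r}\ \text{ for } j>i.
\end{equation}
For large $n$ put
$$
k_i=\lfloor n^{\theta_i}\rfloor,\qquad
m_i=\left\lfloor\frac{\gamma\,(n-n/\log n)}{\theta_ih_ik_i}\right\rfloor,\qquad
e_i=\theta_ih_ik_i\log n,\qquad E=\gamma n\log n.
$$
Both $k_i$ and $m_i$ tend to infinity, since $0<\theta_i\le1/r$. Hence
\begin{equation}\label{eq:balance}
m_ie_i=(1+o(1))E\qquad\text{for every } i.
\end{equation}

Our family of columns consists of $m_i$ copies of $K(k_i,h_i)$, of type $i$, for each~$i$.
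Let $F=n-\sum_i4m_ih_ik_i$.
By the choice of $\gamma$,
$$
\frac n{\log n}\ \le\ F\ \le\ \frac n{\log n}+\sum_{i=1}^r4h_ik_i\ =\ o(n).
$$
A segment for this family has $\tau=r+\sum_im_i(8h_i+1)=O(n^{1-\theta_1})$ terminals.
With $p=0$ it has $O(\tau)$ vertices, which is less than $F$ for large $n$.
We choose $p$ so that a segment has exactly $F$ vertices.

\begin{definition}[Witness]\label{def:witness}
For large $n$ and any $q\ge1$, let $G$ be the frame with $q$ segments just specified.
The poset $\cW=\cW_{n,q}$ consists of the vertices of $G$ and, for each segment, a copy of the family of columns, which we regard as a part of that segment.
Its strict comparabilities are the following.
\begin{enumerate}
\item Each column has its own order.
\item A lower vertex is below the upper vertices adjacent to it in $G$.
\item Let $y$ belong to a cell $Y$ of a column $K$ of type $i$. Then, in the segment of $K$ and for cells $X$ of $K$,
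$$
z_i<y<K^+,\qquad X^-<y\ \text{ if } X\preceq Y,\qquad y<X^+\ \text{ if } Y\preceq X.
$$
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:basic}
The witness $\cW$ is a connected poset with $qn$ elements, height $2h_1+2$, and degree at most $3n$.
Its minimal elements are the lower vertices, and its maximal elements are the upper vertices.
Every non-minimal element is above at least two minimal elements, and every non-maximal element is below at least two maximal elements.
\end{lemma}
\begin{proof}
The relation $<$ is irreflexive.
Nothing is below a lower vertex or above an upper vertex. So if $x<y<y'$, then $y$ lies in a column $K$.
If $x$ or $y'$ is also in $K$, then $x<y'$ by the transitivity of $\preceq$ and of the order of $K$.
Otherwise $x$ and $y'$ are joined by an anchor edge. Thus $\cW$ is a poset.

A segment together with its columns has $n$ elements, and comparable elements lie in equal or consecutive segments.
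A longest chain consists of a lower vertex, a longest chain of a column of type 1, and an upper vertex.
The other claims hold because $G$ is connected, each of its vertices has at least two neighbours, and an element of a cell $Y$ of $K$ lies above $Y^-$ and a hub, and below $Y^+$ and~$K^+$.
\qed
\end{proof}

\begin{lemma}\label{lem:intervals}
An interval $[x,y]$ of $\cW$ contains no vertex of $G$ other than possibly $x$ and $y$, and it meets at most one column.
If it meets the column $K$, then every maximal element $y'\ge y$ is an upper anchor of $K$.
\end{lemma}
\begin{proof}
A lower vertex in $[x,y]$ equals $x$, and an upper vertex equals $y$.
If $[x,y]$ meets $K$, then every maximal $y'\ge y$ lies above an element of $K$, and so is an upper anchor of $K$.
Such a $y'$ exists, and it is an anchor of only one column.
\qed
\end{proof}

Let $t\in\End(\cW)$, let $K$ be a column of type $i$, and let $z_i$ be the hub in its segment.
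The \emph{window} of $K$ under $t$ is the interval
$$
I_t(K)=[\,z_it,\ K^+t\,].
$$
It contains $Kt$, and it depends only on the restriction of $t$ to $G$.
We say that $t$ \emph{keeps type $i$ in segment $g$} if the window of some column of type $i$ in segment $g$ meets a column of type $i$, in any segment.

The rotations of $G$ extend to automorphisms of $\cW$, which carry the columns along with their segments.
An automorphism of $\cW$ is \emph{cellular} if it fixes every vertex of $G$ and maps every cell onto itself.

\begin{lemma}\label{lem:five}
If $t\in\End(\cW)$ keeps five types in one segment, then $t$ is the product of a cellular automorphism and a rotation.
\end{lemma}
\begin{proof}
Call a transformation $\varphi$ of the vertices of $G$ a \emph{shadow} of $t$ if $x\varphi$ is a minimal element with $x\varphi\le xt$ for every lower vertex $x$, and $y\varphi$ is a maximal element with $y\varphi\ge yt$ for every upper vertex $y$.
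Shadows exist, and their values at different vertices can be chosen independently.

If $x<y$ is an edge of $G$, then $x\varphi\le xt\le yt\le y\varphi$.
So $x\varphi$ and $y\varphi$ are a lower and an upper vertex that are comparable, and hence adjacent.
Thus every shadow is an endomorphism of $G$.
By Lemma~\ref{lem:intervals} and the assumption on $t$, it satisfies the hypothesis of Lemma~\ref{lem:rigid}.
Therefore every shadow is a rotation.

Two different rotations differ at every vertex, so no two shadows differ at exactly one vertex.
It follows that there is only one choice for the value of a shadow at each vertex.
By the last claim of Lemma~\ref{lem:basic}, $xt$ is minimal for every lower vertex $x$, and $yt$ is maximal for every upper vertex $y$.
Hence $t$ agrees on $G$ with its shadow, which is a rotation $\rho$.

The endomorphism $s=t\rho^{-1}$ fixes every vertex of $G$.
Let $x$ lie in a cell $X$ of a column $K$ of type $i$. Then
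$$
z_i\le xs\le K^+\qquad\text{and}\qquad X^-\le xs\le X^+.
$$
As $z_i\ne X^-$ and $K^+\ne X^+$, the element $xs$ is neither minimal nor maximal.
So it lies in a cell $Y$ of $K$ with $X\preceq Y\preceq X$, that is, in $X$.
By Lemma~\ref{lem:cells}, $s$ is bijective on each column, and so it is a cellular automorphism.
\qed
\end{proof}

\subsection{Lower Bound}

We first count the automorphisms of the witness.

\begin{lemma}\label{lem:lower}
We have $|\Aut(\cW)|=q\prod_{i=1}^r(k_i!)^{\,qm_ih_i}$, and so
$$
\log|\Aut(\cW)|\ge(r-o(1))\,qE.
$$
The proportion of automorphisms that have a fixed point is exactly $1/q$.
\end{lemma}
\begin{proof}
Whether a vertex of $G$ is comparable with an element of a column depends only on the cell of that element.
Hence the automorphisms of Lemma~\ref{lem:cells} can be chosen independently in all columns and extended by the identity on $G$.
So there are exactly $\prod_i(k_i!)^{qm_ih_i}$ cellular automorphisms.

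The columns are the connected components of the poset that remains when the minimal and maximal elements are removed, and columns of different types have different heights.
Thus an automorphism permutes the columns of each type, and so keeps all $r\ge5$ types in every segment.
By Lemma~\ref{lem:five} it is the product of a cellular automorphism and a rotation.
The rotation is determined by the action on $G$, so the factorization is unique. This gives the formula.
Since $h_i\log(k_i!)=(1+o(1))e_i$, the inequality follows from~\eqref{eq:balance}.

If the rotation is trivial, the automorphism fixes the vertices of $G$. Otherwise it moves every element to another segment.
\qed
\end{proof}

\subsection{Upper Bound}

The important feature of the next bound is that the coefficient 24 does not depend on $r$.

\begin{lemma}\label{lem:upper}
We have $\log|\Sing(\cW)|\le(24+o(1))\,qE$.
\end{lemma}
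\begin{proof}
We define an injective function $f$ on $\Sing(\cW)$ and count its possible values.
The value $f(t)$ consists of a code for the restriction of $t$ to $G$, followed by a code for each column $K$, which describes the restriction of $t$ to $K$ as a map into $I_t(K)$.
The first code determines all the windows, so $f(t)$ determines $t$.

To encode the restriction to $G$, fix a rooted spanning tree of $G$.
There are $qn$ possible images of the root.
The image of any other vertex is comparable with the image of its parent, which leaves at most $3n$ possibilities.
So there are at most $q(3n)^{qF}$ codes.
Since $F=o(n)$, the logarithm of this number is at most
\begin{equation}\label{eq:frame}
q\,(1+F\log(3n))=o(1)\cdot qE.
\end{equation}

Now fix a map from $G$ to $\cW$ that is the restriction of some singular endomorphism.
Let $K$ be a column of type $i$, let $I$ be its window, and let $N_K$ be the number of order-preserving maps from $K$ to $I$.
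If $I$ meets a column of type $j$, then by Lemma~\ref{lem:intervals} it has at most $4h_jk_j+2$ elements, so that
\begin{equation}\label{eq:window}
\log|I|\le(\theta_j+o(1))\log n,
\end{equation}
and its height is at most $2h_j+2\le4h_j$.
The code that we use for $K$ depends on~$I$.
\smallskip

\noindent
{\bf Case 1:} $I$ meets no column.\\
Then $|I|\le2$, and $\log N_K\le4h_ik_i\log2=o(e_i)$.
\smallskip

\noindent
{\bf Case 2:} $I$ meets a column of type $j<i$.\\
The window is small, and we list the images of all elements of $K$.
By Lemma~\ref{lem:codes}(1), \eqref{eq:window} and~\eqref{eq:scales},
$$
\log N_K\le4h_ik_i(\theta_j+o(1))\log n\le\Bigl(\frac4r+o(1)\Bigr)e_i.
$$

\noindent
{\bf Case 3:} $I$ meets a column of type $j>i$.\\
The window has no long chains, and we use the code of Lemma~\ref{lem:codes}(2) with $\eta=4h_j$.
By~\eqref{eq:window} and~\eqref{eq:scales},
$$
\log N_K\le4h_ik_i\log2+8k_ih_j(\theta_j+o(1))\log n\le\Bigl(\frac8r+o(1)\Bigr)e_i.
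$$

\noindent
{\bf Case 4:} $I$ meets a column of type $i$.\\
We again list all the images. By Lemma~\ref{lem:codes}(1) and~\eqref{eq:window}, $\log N_K\le(4+o(1))e_i$.
\smallskip

By Lemma~\ref{lem:intervals}, each column falls into exactly one of these cases.
The error terms depend only on $n$ and the types involved, so they are uniform over all columns and all restrictions to $G$.

Consider one segment. It has $m_i$ columns of type $i$.
By~\eqref{eq:balance}, its columns in Cases 1--3 contribute at most
$$
\sum_{i=1}^r\Bigl(\frac8r+o(1)\Bigr)m_ie_i=(8+o(1))E
$$
to the sum of the numbers $\log N_K$.
The type of a column in Case~4 is kept in this segment.
By Lemma~\ref{lem:five}, a singular endomorphism keeps at most four types there.
So the columns in Case~4 contribute at most $4\cdot(4+o(1))E$.

Summing over the $q$ segments gives $\sum_K\log N_K\le(24+o(1))qE$.
Adding~\eqref{eq:frame} completes the proof.
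\qed
\end{proof}

Comparing the two bounds gives the main theorem.

\begin{theorem}[Few Singular Endomorphisms]\label{thm:main}
For every $\eps>0$ there are constants $\gamma>0$, $H$ and $n_0\ge2$ with the following property.
For all $n\ge n_0$ and $q\ge1$ there is a connected poset $P$ with $qn$ elements, height $H$ and degree at most $3n$ such that
$$
|\Aut(P)|\ge n^{\gamma qn}\qquad\text{and}\qquad|\Sing(P)|\le|\Aut(P)|^{\eps}.
$$
Moreover, the proportion of automorphisms of $P$ that have a fixed point is $1/q$.
\end{theorem}
\begin{proof}
Choose $r\ge5$ with $25/r\le\eps$, and take $P=\cW_{n,q}$, with $\gamma$ as above and $H=2h_1+2$.
By Lemmas~\ref{lem:lower} and~\ref{lem:upper}, for all large $n$ and all $q$,
$$
\log|\Aut(P)|\ge qE=\gamma qn\log n
\qquad\text{and}\qquad
\log|\Sing(P)|\le\frac{25}{r}\log|\Aut(P)|.
$$
The other claims are in Lemmas~\ref{lem:basic} and~\ref{lem:lower}.
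\qed
\end{proof}

\begin{theorem}[The Automorphism Problem]\label{thm:ratio}
There is a constant $c>0$ such that, for all sufficiently large $n$,
$$
1-n^{-cn}\ \le\ \mu(n)\ \le\ 1-n^{1-n}.
$$
In particular, $\mu(n)$ tends to 1, and the Automorphism Conjecture is false.
The lower bound holds already for connected posets of a fixed height.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\eps=1/2$ and $q=1$. The resulting poset has $n$ elements and satisfies
$$
1-\frac{|\Aut(P)|}{|\End(P)|}=\frac{|\Sing(P)|}{|\End(P)|}\le|\Aut(P)|^{-1/2}\le n^{-\gamma n/2}.
$$
For the upper bound, a poset with $n\ge2$ elements has at most $n^n$ endomorphisms, and its $n$ constant transformations are singular endomorphisms.
\qed
\end{proof}

\begin{theorem}[Bounded Degree, Fixed Points]\label{thm:fixed}
There is a sequence of connected posets $P_1,P_2,\dots$ of bounded degree, with $|P_q|\to\infty$, such that the automorphisms without fixed points form a proportion $1-O(1/|P_q|)$ of $\End(P_q)$ as $q\to\infty$.
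\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\eps=1/2$ and $n=n_0$, and let $P_q$ be the poset with $qn_0$ elements. Its degree is at most $3n_0$.
Among its endomorphisms, the proportion of singular ones is at most $n_0^{-\gamma qn_0/2}$, and the proportion of automorphisms with a fixed point is at most $1/q$.
\qed
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The limit in the problem of Rival and Rutkowski exists and equals 1.
Every poset has exponentially many endomorphisms, but the automorphisms can outnumber all the others, even in connected posets of bounded height and bounded degree.

We have not tried to keep the witnesses small.
By Lemmas~\ref{lem:lower} and~\ref{lem:upper} the ratio tends to 1 for $r=25$, where the height is $2\cdot25^{48}+2$.
We do not know the least height at which the conjecture fails; the case of height two is listed as open in~\cite{BoMa22}.
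Our witnesses are not graded and their width is unbounded, so our results leave the conjecture undecided for graded posets and for posets of a fixed large width.

\end{document}
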